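\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cg}{\mathcal{G}}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\cp}{\mathcal{P}}

\begin{document}

\title{A one-pass proof of the dichotomy on Schreier sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short, self-contained proof of Judd's dichotomy for the
  Schreier sets $\cs_\alpha$ $(\alpha<\omega_1)$. We obtain it in the
  stronger form due to Gasparis: for any two hereditary collections
  $\cf,\cg$ of finite subsets of $\N$, every infinite set has an
  infinite subset $M$ with $\cf\cap[M]^{<\omega}\subseteq\cg$ or
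  $\cg\cap[M]^{<\omega}\subseteq\cf$. The proof consists of one
  recursion on the integers and one use of the pigeonhole principle.
  It needs no games, ordinal ranks, ultrafilters or Ramsey theorems.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The Schreier sets $\cs_\alpha$ of Alspach and Argyros~\cite{aa} provide
a scale for measuring collections of finite subsets of $\N$. In Banach
space theory they are used to grade weakly null sequences, and to
construct and study spaces of Tsirelson type; see \cite{aa},
\cite{ad} and~\cite{otw}. Judd~\cite{j} showed that every hereditary
collection can be compared with each level of this scale.

Judd's proof introduces a game for each finite nondecreasing tuple of
countable ordinals. It establishes a dichotomy for these games by a
double transfinite induction, and a further induction converts winning
strategies into subsequences. Farmaki~\cite{f1,f2} obtained
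dichotomies of the same kind from a Ramsey theorem for uniform
families, again proved by transfinite induction. The closest earlier
work is that of Gasparis~\cite{g}, who showed that $\cs_\alpha$ may be
replaced by an arbitrary hereditary collection. The shortest earlier
route we know to his theorem passes through the Ramsey property of open
sets, and is recalled in Remark~\ref{r:compare}. (We have been able to
check the statement of his theorem, but not the text of his proof.)

We show that the comparison can be made directly, in a single pass
through the integers. Each integer we meet is either kept or skipped.
If infinitely many are kept, then heredity finishes the proof, and
otherwise the pigeonhole principle does. The statements in this note
are all known; its contribution is this argument. Here is Judd's
theorem, in notation explained in Section~\ref{sec:prelims}.

\begin{thm}[\cite{j}]\label{mainthm}
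  Let $\alpha<\omega_1$, let $\cf\subseteq[\N]^{<\omega}$ be hereditary
  and let $\bar M\in[\N]$. Then either $\cs_\alpha(M)\subseteq\cf$ for
  some $M\in[\bar M]$, or $\cf[N](M)\subseteq\cs_\alpha$ for some
  $M\in[\bar M]$ and $N\in[\N]$.
\end{thm}

Section~\ref{sec:prelims} contains the definitions and the two
elementary properties of $\cs_\alpha$ that we need. The combinatorial
argument is in Section~\ref{sec:comp}. In Section~\ref{sec:main} we
read off Theorem~\ref{mainthm}, together with Judd's stronger version
for tuples of ordinals. In Section~\ref{sec:app} we recover the
theorems of Ramsey and of Nash-Williams for antichains.

\section{Preliminaries}
\label{sec:prelims}

We follow the notation of~\cite{j}. Let $\N=\{1,2,\dots\}$. For
infinite $M\subseteq\N$, the symbols $[M]$ and $[M]^{<\omega}$ denote
the collections of its infinite and of its finite subsets, the latter
including $\emptyset$. We list $M$ increasingly as $m_1<m_2<\cdots$.
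For $\cf\subseteq[\N]^{<\omega}$ put
\[
  \cf[M]=\cf\cap[M]^{<\omega},\qquad
  \cf(M)=\bigl\{\{m_i:i\in E\}:E\in\cf\bigr\}.
\]
Thus $\cf[N](M)$ is obtained by restricting to $N$ and then applying
$i\mapsto m_i$. We write $k\le E$ if every element of $E$ is at least
$k$. We write $E_1<\dots<E_k$ if, whenever $i<j$, every element of
$E_i$ is smaller than every element of $E_j$.

A collection $\cf$ is \emph{hereditary} if it contains all subsets of
its members. It is \emph{spreading} if $\phi(E)\in\cf$ whenever
$E\in\cf$ and $\phi:E\to\N$ is strictly increasing with $\phi(n)\ge n$
for all $n\in E$. Since $m_i\ge i$, a spreading collection $\cs$
satisfies
\begin{equation}\label{e:spread}
  \cs(M)\subseteq\cs[M]\qquad\text{for every }M\in[\N].
\end{equation}

\begin{defn}[The Schreier sets~\cite{aa}]
  The members of $\cs_0$ are $\emptyset$ and the singletons. The
  members of $\cs_{\alpha+1}$ are $\emptyset$ and the unions
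  $E_1\cup\dots\cup E_k$ of nonempty sets $E_i\in\cs_\alpha$ with
  $k\le E_1<\dots<E_k$. For a limit ordinal $\alpha$, a sequence
  $\alpha_n\nearrow\alpha$ is fixed, and $E\in\cs_\alpha$ means that
  $n\le E$ and $E\in\cs_{\alpha_n}$ for some $n$. Finally,
  $(\cs_{\alpha_1},\dots,\cs_{\alpha_r})$ consists of the unions
  $E_1\cup\dots\cup E_r$ of possibly empty sets $E_i\in\cs_{\alpha_i}$
  with $E_1<\dots<E_r$.
\end{defn}

The next fact is standard, and it is all that we use about these sets.

\begin{lem}\label{l:basic}
  The collections $\cs_\alpha$ and
  $(\cs_{\alpha_1},\dots,\cs_{\alpha_r})$ are hereditary and spreading.
\end{lem}

\begin{proof}
  Let $E$ belong to the collection, let $D\subseteq E$, and let
  $\phi:D\to\N$ be strictly increasing with $\phi(n)\ge n$. We check
  that $\phi(D)$ belongs to the collection, by induction on $\alpha$.
  This is clear for $\cs_0$. At a successor step replace each $E_i$ by
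  $\phi(D\cap E_i)$ and discard the empty pieces. The pieces stay in
  order, their number does not increase, and $k\le\phi(D)$. At a limit
  step the same $n$ works for $\phi(D)$ as for $E$. For tuples, again
  replace each $E_i$ by $\phi(D\cap E_i)$.
\end{proof}

\section{The Comparison property}
\label{sec:comp}

Throughout this section $\cf$ and $\cg$ are hereditary collections of
finite subsets of $\N$.

\begin{defn}
  Let $A\in[\N]^{<\omega}$ and $L\in[\N]$. We say that $L$
  \emph{settles $A$ in favor of $\cg$} if
  \[
    A\cup E\in\cf\ \Longrightarrow\ A\cup E\in\cg
    \qquad\text{for all }E\in[L]^{<\omega},
  \]
  and \emph{in favor of $\cf$} if the reverse implication holds for
  all such $E$. In either case $L$ \emph{settles} $A$. The pair $(A,L)$
  is \emph{unsettled} if no infinite subset of $L$ settles $A$.
\end{defn}

Gasparis' theorem says that no pair $(\emptyset,\bar M)$ is unsettled.

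\begin{prop}[\cite{g}]\label{p:comp}
  For every $\bar M\in[\N]$ there is $M\in[\bar M]$ such that
  $\cf[M]\subseteq\cg$ or $\cg[M]\subseteq\cf$.
\end{prop}

Two ingredients of the proof are classical. Unsettled pairs are
modeled on the notion of rejection in the method of
Nash-Williams~\cite{nw} and Galvin and Prikry~\cite{gp}. Case~2 below
is the diagonal argument from the usual proof of Ramsey's
theorem~\cite{r}, which also appears in \cite[Lemma~3.3]{j} and
\cite[Theorem~1.5]{f2}. The saving comes from treating $\cf$ and $\cg$
symmetrically, so that only one finite set has to be followed.

\begin{proof}
  First observe that
  \begin{equation}\label{e:both}
    \text{if $(A,L)$ is unsettled, then $A\in\cf\cap\cg$.}
  \end{equation}
  Indeed, if $A$ is missing from one of the collections, then so is
  every $A\cup E$, and $L$ settles $A$ vacuously in favor of the other.

  Suppose that $(A_0,L_0)=(\emptyset,\bar M)$ is unsettled. Given an
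  unsettled pair $(A_{i-1},L_{i-1})$, let $n_i=\min L_{i-1}$ and
  proceed as follows.
  \begin{itemize}
  \item If $(A_{i-1}\cup\{n_i\},\,L_{i-1}\setminus\{n_i\})$ is
    unsettled, \emph{keep} $n_i$: take this pair as $(A_i,L_i)$.
  \item Otherwise \emph{skip} $n_i$: put $A_i=A_{i-1}$ and choose an
    infinite $L_i\subseteq L_{i-1}\setminus\{n_i\}$ which settles
    $A_{i-1}\cup\{n_i\}$.
  \end{itemize}
  Either way $(A_i,L_i)$ is unsettled; after a skip this is because
  $A_i=A_{i-1}$ and $L_i\subseteq L_{i-1}$. Note that $n_1<n_2<\cdots$
  and that $n_j\in L_i$ whenever $j>i$.

  \textit{Case 1, infinitely many integers are kept.} Let
  $M\in[\bar M]$ be the set of these integers. Each finite subset of
  $M$ is contained in some $A_i$, so it lies in $\cf\cap\cg$ by
  \eqref{e:both} and heredity. Hence $M$ settles $\emptyset$, a
  contradiction.

  \textit{Case 2, for some $k$ every $n_i$ with $i>k$ is skipped.} Put
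  $A=A_k$. Then $L_i$ settles $A\cup\{n_i\}$ for each $i>k$. For
  infinitely many of these $i$ it does so in favor of the same
  collection, say $\cg$. Let $M\in[L_k]$ consist of the corresponding
  $n_i$, and suppose that $E\in[M]^{<\omega}$ and $A\cup E\in\cf$. If
  $E=\emptyset$, then $A\cup E\in\cg$ by~\eqref{e:both}. If
  $\min E=n_i$, then $E\setminus\{n_i\}\subseteq L_i$, and so
  \[
    A\cup E=(A\cup\{n_i\})\cup(E\setminus\{n_i\})\in\cg .
  \]
  Hence $M$ settles $A$, although $(A_k,L_k)$ is unsettled. This is
  again a contradiction.
\end{proof}

\begin{rem}\label{r:compare}
  For comparison we describe two standard routes, for which we claim
  no credit. Neither is used in this paper.

  The first is through Galvin's lemma, a form of the Ramsey property
  of open sets. It says that for any $\cp\subseteq[\N]^{<\omega}$ there
  is $M\in[\bar M]$ such that either $\cp[M]=\emptyset$ or every
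  infinite subset of $M$ has an initial segment in $\cp$. Take
  $\cp=\cf\setminus\cg$. The first alternative gives
  $\cf[M]\subseteq\cg$. In the second, each $E\in\cg[M]$ is an initial
  segment of an infinite subset of $M$. That subset has an initial
  segment in $\cp$, which must contain $E$, so $E\in\cf$. Here the work
  lies in the lemma. Its usual proof (see \cite[Section~4]{m}) builds
  by fusion a set deciding all its finite subsets, shows that rejection
  passes to almost all one-point extensions, and then performs a second
  fusion. Each fusion attends to all subsets of the integers chosen so
  far. The single recursion above replaces both fusions, the step
  between them, and the deduction from the lemma.

  The second route uses that $\cs_\alpha$ is closed, associates a front
  to it, and proves the partition theorem for fronts by induction on
  their rank (see \cite[Theorem~3.22]{p}). Our Case~2 corresponds to
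  the inductive step of that proof, performed once. Case~1 makes
  closedness, fronts and ranks unnecessary.
\end{rem}

\section{The Main Result}
\label{sec:main}

The following statement contains both Theorem~\ref{mainthm} and its
extension to tuples, \cite[Theorem~4.1]{j}.

\begin{thm}\label{bigthm}
  Let $r\ge1$, let $\alpha_1,\dots,\alpha_r<\omega_1$ and put
  $\cs=(\cs_{\alpha_1},\dots,\cs_{\alpha_r})$. For every hereditary
  $\cf\subseteq[\N]^{<\omega}$ and every $\bar M\in[\N]$ there is
  $M\in[\bar M]$ such that either $\cs(M)\subseteq\cf$, or
  $\cf[M](N)\subseteq\cs$ for every $N\in[\N]$.
\end{thm}

\begin{proof}
  By Lemma~\ref{l:basic}, $\cs$ is hereditary and spreading.
  Proposition~\ref{p:comp} gives $M\in[\bar M]$ with
  $\cs[M]\subseteq\cf$ or $\cf[M]\subseteq\cs$. By~\eqref{e:spread}, in
  the first case $\cs(M)\subseteq\cs[M]\subseteq\cf$, and in the second
  case $\cf[M](N)\subseteq\cs(N)\subseteq\cs$ for every $N\in[\N]$.
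\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
  Apply Theorem~\ref{bigthm} with $r=1$ and $\alpha_1=\alpha$. In the
  second alternative take $N=M$.
\end{proof}

\section{Application}
\label{sec:app}

Since no partition theorem was assumed, we may use
Proposition~\ref{p:comp} to prove one. The following is the antichain
case of a theorem of Nash-Williams~\cite{nw}. When $\cb$ is the
collection of all $k$-element subsets of $\N$, it is Ramsey's theorem.

\begin{cor}
  Suppose that no member of $\cb\subseteq[\N]^{<\omega}$ is a proper
  subset of another, and that $\cb$ is the disjoint union of $\cb_0$
  and $\cb_1$. Then for every $\bar M\in[\N]$ there is $M\in[\bar M]$
  with $\cb_0[M]=\emptyset$ or $\cb_1[M]=\emptyset$.
\end{cor}

\begin{proof}
  Let $\cf_i$ consist of all subsets of members of $\cb_i$. By
  Proposition~\ref{p:comp} and symmetry we may assume that
  $\cf_0[M]\subseteq\cf_1$ for some $M\in[\bar M]$. A member of
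  $\cb_0[M]$ would then be contained in a member of $\cb_1$, and hence
  equal to it. This is impossible, as $\cb_0$ and $\cb_1$ are disjoint.
\end{proof}

\begin{thebibliography}{OTW}

\bibitem[AA]{aa} D.~E. Alspach and S.~A. Argyros, \emph{Complexity of
  weakly null sequences}, Dissertationes Math. \textbf{321} (1992).

\bibitem[AD]{ad} S.~A. Argyros and I.~Deliyanni, \emph{Examples of
  asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc.
  \textbf{349} (1997), 973--995.

\bibitem[F1]{f1} V.~Farmaki, \emph{Ramsey dichotomies with ordinal
  index}, arXiv:math/9804063.

\bibitem[F2]{f2} V.~Farmaki, \emph{Ramsey and Nash-Williams
  combinatorics via Schreier families}, arXiv:math/0404014.

\bibitem[GP]{gp} F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's
  theorem}, J. Symbolic Logic \textbf{38} (1973), 193--198.

\bibitem[G]{g} I.~Gasparis, \emph{A dichotomy theorem for subsets of
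  the power set of the natural numbers}, Proc. Amer. Math. Soc.
  \textbf{129} (2001), 759--764.

\bibitem[J]{j} R.~Judd, \emph{A dichotomy on Schreier sets}, Studia
  Math. \textbf{132} (1999), 245--256. Numbering follows
  arXiv:math/9706209.

\bibitem[M]{m} J.~T. Moore, \emph{The method of forcing},
  arXiv:1902.03235.

\bibitem[NW]{nw} C.~St.~J.~A. Nash-Williams, \emph{On
  well-quasi-ordering transfinite sequences}, Proc. Cambridge Philos.
  Soc. \textbf{61} (1965), 33--39.

\bibitem[OTW]{otw} E.~Odell, N.~Tomczak-Jaegermann and R.~Wagner,
  \emph{Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$
  spaces}, J. Funct. Anal. \textbf{150} (1997), 101--145.

\bibitem[P]{p} Y.~Pequignot, \emph{Towards better: a motivated
  introduction to better-quasi-orders}, arXiv:1604.05866.

\bibitem[R]{r} F.~P. Ramsey, \emph{On a problem of formal logic}, Proc.
  London Math. Soc. (2) \textbf{30} (1930), 264--286.

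\end{thebibliography}

\end{document}
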